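\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\Sone}{\mathfrak S_1}
\newcommand{\HH}{\mathsf H}

\begin{document}

\title[A trace formula without decay assumptions]
{A trace formula for ordinary differential operators without decay assumptions}
\author{Claude}
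\date{Autonomous unpublished manuscript}

\begin{abstract}
\"Ostensson and Yafaev expressed the trace of
$(H-z)^{-1}-(H_0-z)^{-1}$, for a short-range perturbation $H$ of
$H_0=i^{-N}\partial^N$, through the Wronskian of Jost solutions. We show that
their formula holds whenever the trace is defined. The coefficients are only
locally integrable, and the existence of Jost solutions is deduced from the
trace class property. The result extends to matrix and quasi-differential
operators and to every $H_0$ with uniformly locally integrable coefficients.
With another normalization of solutions, it holds for arbitrary $H_0$.
We also compute the generalized perturbation determinant and give a necessary
and sufficient condition for the trace class property in terms of the
coefficients, provided they are uniformly locally square integrable.
\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
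Consider in $L^2(\R)$ the operators
\begin{equation}\label{eq:H}
H_0=i^{-N}\partial^N,\qquad H=H_0+V,\qquad
V=\sum_{j=1}^N v_j(x)\partial^{j-1},\qquad \partial=d/dx,
\end{equation}
with complex coefficients, and let $R_0(z)$, $R(z)$ be their resolvents.
For $N=2$, the link between the trace of $R(z)-R_0(z)$ and the Jost function
goes back to V.~S.~Buslaev and L.~D.~Faddeev \cite{BF}. For every $N$,
J.~\"Ostensson and D.~R.~Yafaev \cite[Theorem~6.3]{OY} proved that
\begin{equation}\label{eq:tr}
\Tr\big(R(z)-R_0(z)\big)=-\Delta(x,z)^{-1}\,d\Delta(x,z)/dz,
\end{equation}
where $\Delta$ is the normalized Wronskian of Jost solutions. They assumed that
\begin{equation}\label{eq:OY}
\int_\R|v_j(x)|^2(1+x^2)^\alpha dx<\infty,\qquad \alpha>1/2,\quad j=1,\dots,N.
\end{equation}
This assumption serves two purposes. It produces the Jost solutions, and it
ensures the trace class inclusion
\begin{equation}\label{eq:S1}
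T(z):=R(z)-R_0(z)\in\Sone,
\end{equation}
without which \eqref{eq:tr} has no meaning. Our aim is to prove that the
necessary condition \eqref{eq:S1} is by itself sufficient, and that the special
form of $H_0$ plays no role.

\medskip

{\bf 1.2.}
We begin with the pair \eqref{eq:H}. Let the $v_j$ be arbitrary locally
integrable functions, and let $H$ have its maximal domain. (No other realization
can satisfy \eqref{eq:S1}; see Remark~\ref{real}.) Suppose that \eqref{eq:S1}
holds at one point. Let $z\notin\sigma(H_0)\cup\sigma(H)$, and let
$\zeta_1,\dots,\zeta_N$ be the roots of $\zeta^N=i^Nz$. We prove that the
differential equation $Hu=zu$ has solutions $u_1,\dots,u_N$ such that
\begin{equation}\label{eq:mean}
\lim_{a\to\pm\infty}\int_a^{a+1}|e^{-\zeta_jx}u_j(x)-1|^2dx=0
\qquad\text{if }\ \pm\Re\zeta_j<0 .
\end{equation}
The function
\begin{equation}\label{eq:Dfree}
\Delta(x,z)=\det\{u_j^{(k-1)}(x)\}_{j,k=1}^N\big/
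\det\{\zeta_j^{k-1}e^{\zeta_jx}\}_{j,k=1}^N
\end{equation}
is the same for all such solutions, is analytic in $z$ and satisfies
\eqref{eq:tr}. This is Theorem~\ref{FREE}. The solutions used in \cite{OY} obey
\eqref{eq:mean}, so under \eqref{eq:OY} the two definitions of $\Delta$ agree.

Our main result, Theorem~\ref{MAIN}, is more general. Both operators may have
matrix coefficients and may be given by quasi-differential expressions. The
operator $H$ is again arbitrary. The coefficients of $H_0$ need only be
uniformly locally integrable, in the sense of \eqref{eq:B}; periodic, almost
periodic and steplike backgrounds are included. Here we prescribe no asymptotics
of individual solutions. We require only that the exterior product of a basis of
solutions which are square integrable at $\pm\infty$ be asymptotic to the same
product for $H_0$. Under \eqref{eq:S1} such bases exist, determine $\Delta$
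uniquely, and give \eqref{eq:tr}. Moreover (Theorem~\ref{DET}),
\begin{equation}\label{eq:det}
\Det\Big(\big(I-(z-z_0)R(z_0)\big)\big(I-(z-z_0)R_0(z_0)\big)^{-1}\Big)
=\frac{\Delta(x,z)}{\Delta(x,z_0)}
\end{equation}
for any two regular points $z,z_0$, even if the spectrum separates them.
For growing backgrounds this normalization of solutions can be impossible.
Theorem~\ref{ALL} gives another one, for which \eqref{eq:tr} holds under
\eqref{eq:S1} with no condition at infinity on either operator.

Finally, we describe the scope of \eqref{eq:S1}. On the backgrounds of
Theorem~\ref{MAIN}, it holds for all integrable perturbations of the lower order
coefficients. For the pair \eqref{eq:H} with $N\ge2$ and uniformly locally square
integrable $v_j$, it is equivalent to the summability of certain local Sobolev
norms of negative order (Theorem~\ref{CRIT}). For example, let $V$ be
multiplication by a bounded function such that
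\begin{equation}\label{eq:ex}
v_1(x)=|x|^{-\rho}\sin|x|^\tau\quad\text{for }|x|\ge1,\qquad \rho\ge0,\ \tau>1 .
\end{equation}
Then \eqref{eq:S1}, and with it \eqref{eq:tr}, holds exactly when
$\rho+N(\tau-1)>1$, whereas \eqref{eq:OY} requires $\rho>1$. In particular, the
potential $\sin x^2$ is covered for all $N\ge2$.

\medskip

{\bf 1.3.}
Our starting point is an identity of \cite{OY} which expresses the integral of
the resolvent kernel over a segment of the diagonal through the Wronskian and two
boundary terms. It is recalled in Section~2. In \cite{OY} the boundary terms are
analysed for compactly supported coefficients, and integral equations for the
solutions are used to remove the cut-off. Such equations are not available when
nothing is known about the size of the coefficients.

We read off the solutions from the resolvent instead. The matrix which carries
square integrable solutions from one unit interval to the next is a quotient of
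two off-diagonal blocks of $R(z)$. The corresponding blocks of a trace class
operator have summable norms. Therefore these matrices form a summable
perturbation of those for $H_0$, however large the coefficients of $H$ may be.
The estimates on $H_0$ needed for this argument are obtained in Section~3, and
the argument itself occupies Section~4. Formulas \eqref{eq:tr} and
\eqref{eq:det} are proved in Section~5. Section~6 is devoted to condition
\eqref{eq:S1}.

\medskip

{\bf 1.4.}
Identities between Wronskians and Fredholm determinants originate with R.~Jost
and A.~Pais \cite{JP}. Apart from \cite{OY}, the closest work is that of
F.~Gesztesy, Yu.~Latushkin and K.~A.~Makarov \cite{GLM} on first order systems.
They show that the Evans function equals a modified Fredholm determinant up to
an explicit factor. Integrability of the perturbation suffices there for a
constant diagonalizable background. Power decay is imposed in the presence of
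Jordan blocks, and exponential decay, at a rate depending on the Bohl exponents,
for general variable backgrounds. I.~Karambal and S.~J.~A.~Malham \cite{KM} treat
backgrounds with different limits at $\pm\infty$ and perturbations with power
decay. For abstract pairs satisfying \eqref{eq:S1}, M.~M.~Malamud and
H.~Neidhardt \cite{MN} express perturbation determinants through operator-valued
Weyl functions; these determinants are in general infinite-dimensional.

Several of our tools are borrowed. Exterior products of solutions are standard
in the theory of the Evans function \cite{AGJ}. Recovering transition matrices
from off-diagonal blocks of an operator is a basic idea of realization theory
\cite{DV}, in whose language Lemma~\ref{obs} asserts uniform observability and
controllability. The rotation in subs.~5.2 is the device of Whitehead's lemma in
$K$-theory. Theorem~\ref{CRIT} is in the spirit of the trace class estimates of
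\cite{BS} and of the boundedness and compactness criteria of \cite{MV}.

\section{Boundary terms}

No condition at infinity is imposed on the coefficients in this section.

\medskip

{\bf 2.1.}
We use quasi-derivatives of Shin--Zettl type \cite{Ze}. Fix $N,d\ge1$ and an
invertible $d\times d$ matrix $J$, and put $M=Nd$, $\cH=L^2(\R;\CC^d)$. Let
${\bf B}$ be the column of $N$ blocks $0,\dots,0,J$, and let ${\bf C}$ be the row
of $N$ blocks $I,0,\dots,0$. Let ${\bf A}(x)$ be an $M\times M$ matrix whose
$d\times d$ blocks satisfy
\begin{equation}\label{eq:A}
A_{j,k}\in L^1_{\rm loc}(\R),\qquad A_{j,k}=0\ \text{ for }k>j+1,\qquad
\det A_{j,j+1}(x)\ne0\ \text{ a.e.}
\end{equation}
We write $\ell u=f$ if $u={\bf Cu}$, where ${\bf u}$ is locally absolutely
continuous and
\[
{\bf u}'={\bf Au}+{\bf B}f .
\]
By \eqref{eq:A}, on every interval $u$ determines both ${\bf u}$ and $f$. We pass
between $u$ and ${\bf u}$ by changing the typeface. The operator $H$ acts as
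$\ell$ on all $u\in\cH$ with $\ell u\in\cH$.

The operator \eqref{eq:H}, also with matrix coefficients, corresponds to
$J=i^NI$, $A_{j,j+1}=I$, $A_{N,k}=-i^Nv_k$, the other blocks being zero. Then
${\bf u}$ consists of $u,\dots,u^{(N-1)}$. The scheme also contains Dirac systems
and the operators $-\partial^2+s'$ with $s\in L^2_{\rm loc}$.

Let $H_0$ be a second operator of this kind, with the same $N,d,J$. Its objects
carry the index $0$.

It will be useful to admit as the spectral parameter any bounded measurable
$d\times d$ matrix function $Z(x)$. We call $Z$ \emph{regular} for $H$ if $H-Z$
has a bounded inverse $R(Z)$ defined on $\cH$, and simply regular if it is
regular for both operators. For regular $Z,Z_1$, the difference $T=R-R_0$
satisfies
\begin{equation}\label{eq:TT}
T(Z)=\big(I+R(Z)(Z-Z_1)\big)\,T(Z_1)\,\big(I+(Z-Z_1)R_0(Z)\big).
\end{equation}
Thus \eqref{eq:S1} at one point implies that $T(Z)\in\Sone$ for all regular $Z$,
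and that $T(Z)$ is continuous in the trace norm $\|\cdot\|_1$. Let $\eta_b$ and
$\chi_b$ be the indicators of $(b,\infty)$ and $(b,b+1)$. Since $\eta_b\to0$
strongly, under \eqref{eq:S1} we have
\begin{equation}\label{eq:tail}
\lim_{b\to+\infty}\|\eta_bT(Z)\|_1=0
\end{equation}
uniformly on compact sets of regular $Z$.

\medskip

{\bf 2.2.}
The equation $\ell u=Zu$ means that ${\bf u}'={\bf Lu}$, where
${\bf L}={\bf A}+{\bf B}Z{\bf C}$. Let ${\sf N}_\pm$ be the space of its
solutions which are square integrable on $\R_\pm$, and $n_\pm=\dim{\sf N}_\pm$.
A basis of ${\sf N}_\pm$ is written as a $d\times n_\pm$ matrix
$U_\pm={\bf CU}_\pm$.

\begin{lemma}\label{green}
Let $Z$ be regular for $H$. Then ${\bf U}=({\bf U}_-,{\bf U}_+)$ is a fundamental
matrix. Denote by ${\bf G}_-$ the first $n_-$ rows of ${\bf U}^{-1}$ and by
${\bf G}_+$ the last $n_+$ rows. On compactly supported functions, $R(Z)$ has the
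kernel
\begin{equation}\label{eq:ker}
R(x,y)=\pm U_\pm(x){\bf G}_\pm(y){\bf B},\qquad \pm(x-y)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be any fundamental matrix. For $a<b$, the map
\begin{equation}\label{eq:onto}
f\mapsto\int_a^b\Phi(y)^{-1}{\bf B}f(y)dy
\end{equation}
takes $L^2((a,b);\CC^d)$ onto $\CC^M$. Indeed, if $\xi$ is orthogonal to its
range, the row ${\bf g}=\xi^*\Phi^{-1}$ solves ${\bf g}'=-{\bf gL}$ and its last
block $g_N$ vanishes on $(a,b)$. By \eqref{eq:A}, so do $g_{N-1},\dots,g_1$ in
turn, and $\xi=0$.

If $f$ is supported in $[a,b]$, then $Rf={\bf C}\Phi\xi_+$ for $x>b$ and
$Rf={\bf C}\Phi\xi_-$ for $x<a$. Here ${\bf C}\Phi\xi_\pm\in{\sf N}_\pm$, and
$\xi_+-\xi_-$ is the integral \eqref{eq:onto}. Hence ${\sf N}_++{\sf N}_-$
contains all solutions. The sum is direct because $H-Z$ is injective. Finally,
the kernel \eqref{eq:ker} applied to $f$ gives a solution of $(\ell-Z)\varphi=f$
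which belongs to $\cH$.
\end{proof}

We put ${\sf W}=\det{\bf U}$. The jump of \eqref{eq:ker} on the diagonal equals
${\bf CB}$ for both operators, so the kernel $T(x,y)$ is continuous.

\medskip

{\bf 2.3.}
Let $Z(t)$ be an analytic $L^\infty$-valued function with regular values; the
main example is $Z(z)=z$. We write $R(t)=R(Z(t))$ and denote $d/dt$ by a dot. A
basis $U_\pm$ is called \emph{analytic} if ${\bf U}_\pm(x,t)$ is analytic in $t$
for one, and hence for every, $x$.

\begin{lemma}\label{anal}
The numbers $n_\pm$ are locally constant, and analytic bases exist near every
point $t_0$. They are analytic as functions of $t$ with values in $L^2(\R_\pm)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ker} and the surjectivity of \eqref{eq:onto}, there are functions
$f_j^\pm$ supported in $\R_\mp$ such that the $R(t_0)f_j^\pm$ coincide on
$\R_\pm$ with a basis of ${\sf N}_\pm(t_0)$. For $t$ near $t_0$, the restrictions
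of $R(t)f_j^\pm$ to $\R_\pm$ define independent elements of ${\sf N}_\pm(t)$.
They are bases because $n_++n_-=M$. They are analytic in $L^2(\R_\pm)$. Their
Cauchy data are analytic too, because the map from Cauchy data to restrictions
of solutions to a bounded interval is analytic and injective, and so has a local
analytic left inverse. Any other analytic basis differs from this one by an
analytic matrix factor.
\end{proof}

For analytic bases, define the \emph{boundary terms}
\[
\Theta_\pm(x)={\bf G}_\pm(x)\dot{\bf U}_\pm(x),\qquad
\vartheta_\pm(x)=\tr\Theta_\pm(x)-\tr\Theta^0_\pm(x).
\]
The following computation is that of \cite[Proposition~4.2]{OY}; for $N=2$
compare also \cite{HLV}. We have
\begin{equation}\label{eq:dot}
\dot{\bf U}_\pm'={\bf L}\dot{\bf U}_\pm+{\bf B}\dot ZU_\pm,\qquad
{\bf G}_\pm'=-{\bf G}_\pm{\bf L},
\end{equation}
so that $\Theta_\pm'={\bf G}_\pm{\bf B}\dot ZU_\pm$. By \eqref{eq:ker},
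$\vartheta_\pm'(x)=\pm\tr\big(T(x,x)\dot Z(x)\big)$. Also
$\tr\Theta_++\tr\Theta_-=\dot{\sf W}/{\sf W}$.

For a trace class operator with continuous kernel, the integral of
$\tr\big(T(x,x)\dot Z(x)\big)$ over $(a,b)$ equals
$\Tr\big((\eta_a-\eta_b)T\dot Z\big)$. (To see this, compress $T$ to step
functions on a fine grid; the compressions converge in the trace norm.) Using
\eqref{eq:tail} and its analogue at $-\infty$, we obtain the next statement.

\begin{proposition}\label{ident}
Under assumption \eqref{eq:S1}, the limits $\vartheta_\pm(\pm\infty)$ exist
locally uniformly in $t$, and for every $x$
\begin{equation}\label{eq:ident}
\Tr(T\dot Z)=-\frac d{dt}\ln\frac{{\sf W}(x,t)}{{\sf W}_0(x,t)}
+\vartheta_+(+\infty)+\vartheta_-(-\infty).
\end{equation}
\end{proposition}

The definition of $\Theta_\pm$ involves point values of quasi-derivatives, which
\eqref{eq:S1} does not control. The next lemma replaces them by quantities
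defined in $\cH$. From now on we give the arguments for $+\infty$; those for
$-\infty$ are their mirror images.

\begin{lemma}\label{bdry}
For every $b\in\R$,
\begin{equation}\label{eq:bdry}
\eta_b\dot U_+=\eta_bU_+\Theta_+(b)+\eta_bR\,\dot Z\eta_bU_+ .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi\in\CC^{n_+}$ and $\varphi=R\dot Z\eta_bU_+\xi$. To the left of $b$, the
function $\varphi$ coincides with an element of ${\sf N}_-$. Hence
${\bf G}_+(b)\boldsymbol\varphi(b)=0$. By \eqref{eq:dot} and Lemma~\ref{anal},
$\dot U_+\xi-\varphi$ is a square integrable solution of $\ell u=Zu$ on
$(b,\infty)$. Thus $\dot{\bf U}_+\xi-\boldsymbol\varphi={\bf U}_+\xi_1$ for
$x\ge b$ and some $\xi_1$. Applying ${\bf G}_+(b)$ at $x=b$, we find that
$\xi_1=\Theta_+(b)\xi$.
\end{proof}

\section{Local estimates}

{\bf 3.1.}
We now assume that the unperturbed operator satisfies
\begin{equation}\label{eq:B}
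\sup_{x\in\R}\int_x^{x+1}|{\bf A}_0(y)|dy<\infty,\qquad
A^0_{j,j+1}\in L^\infty(\R),\qquad \Re A^0_{j,j+1}\ge cI,\quad c>0.
\end{equation}
For $H_0=i^{-N}\partial^N+\sum v_j^0\partial^{j-1}$ this means just that
$\sup_x\int_x^{x+1}|v_j^0|dy<\infty$. In this section $Z$ is fixed, and the
constants $C$ do not depend on the position on the line.

\begin{lemma}\label{obs}
Let ${\bf u}'={\bf L}_0{\bf u}$ and ${\bf g}'=-{\bf gL}_0$, where ${\bf g}$ is a
row. Then for $a\le x\le a+1$
\[
C^{-1}|{\bf u}(x)|\le\|\chi_a{\bf Cu}\|\le C|{\bf u}(x)|,\qquad
C^{-1}|{\bf g}(x)|\le\|\chi_a{\bf gB}\|\le C|{\bf g}(x)| .
\]
In particular, $\|\chi_au\|\le C\|\chi_bu\|$ if $|a-b|\le1$.
\end{lemma}

\begin{proof}
Gronwall's inequality gives $|{\bf u}(x)|\le C|{\bf u}(y)|$ for $|x-y|\le1$, and
hence the upper bound. Suppose that the lower bound fails. After translations,
we get a sequence of systems on $[0,1]$, with blocks $L_{j,k}$ obeying
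\eqref{eq:B} uniformly, and of solutions with blocks $u_1,\dots,u_N$ such that
$|{\bf u}(0)|=1$ and $u_1\to0$ in $L^2$. We suppress the sequence index.

Let $P_j'=-P_jL_{j,j}$, $P_j(0)=I$. The functions ${\bf u}$, $P_j$, $P_j^{-1}$
and their variations are uniformly bounded. By Helly's theorem we may assume
that ${\bf u}\to{\bf u}^\infty$ and $P_j\to P_j^\infty$ pointwise, with
$P_j^\infty$ invertible. We may also assume that $L_{j,j+1}\to L_j^\infty$
weak-$*$ in $L^\infty$. Then $\Re L_j^\infty\ge cI$, so $L_j^\infty$ is
invertible a.e.

Let $j<N$. Suppose that $u_1,\dots,u_{j-1}\to0$ uniformly and that
$u_j^\infty=0$ a.e.; this is so for $j=1$. In the equation
\[
(P_ju_j)'=P_jL_{j,j+1}u_{j+1}+\sum_{k<j}P_jL_{j,k}u_k
\]
the first term on the right is bounded in $L^\infty$, and the sum tends to zero
in $L^1$. Since $P_ju_j\to0$ in $L^2$, it follows that $u_j\to0$ uniformly.
Passing to the limit in the sense of distributions, we get
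$P_j^\infty L_j^\infty u_{j+1}^\infty=0$, that is, $u_{j+1}^\infty=0$ a.e. By
induction ${\bf u}^\infty=0$ a.e., which contradicts $|{\bf u}(x)|\ge C^{-1}$.

The column with blocks $(-1)^jg^*_{N+1-j}$ solves a system of the same type. This
gives the estimates for ${\bf g}$.
\end{proof}

Subtracting from $\varphi$ the solution of the same nonhomogeneous equation with
zero Cauchy data at $a$, we deduce that
\begin{equation}\label{eq:loc}
\max_{a\le x\le a+1}|\boldsymbol\varphi(x)|\le
C\big(\|\chi_a\varphi\|+\|\chi_a(\ell_0-Z)\varphi\|\big).
\end{equation}

\medskip

{\bf 3.2.}
The estimate for ${\bf g}$ shows that every square integrable solution is
produced by a nearby source of comparable size.

\begin{lemma}\label{ctrl}
Let $Z$ be regular for $H_0$. For $b\in\R$ and $\xi\in\CC^M$ there are functions
$f_+=\chi_{b-1}f_+$ and $f_-=\chi_bf_-$, linear in $\xi$, such that
$\|f_\pm\|\le C|\xi|$ and
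\[
(R_0f_\pm)(x)=U^0_\pm(x){\bf G}^0_\pm(b)\xi,\qquad \pm(x-b)>0 .
\]
If $\xi={\bf u}(b)$ with $u\in{\sf N}^0_\pm$, the right-hand side is $u(x)$.
\end{lemma}

\begin{proof}
Put $Qf=\int_{b-1}^b{\bf U}_0(b){\bf U}_0(y)^{-1}{\bf B}f(y)dy$. Lemma~\ref{obs},
applied to ${\bf g}(y)=\xi^*{\bf U}_0(b){\bf U}_0(y)^{-1}$, gives
$\|Q^*\xi\|\ge C^{-1}|\xi|$. Take $f_+=Q^*(QQ^*)^{-1}\xi$. By \eqref{eq:ker},
$R_0f_+=U^0_+{\bf G}^0_+(b)Qf_+$ on $(b,\infty)$, and $Qf_+=\xi$. The function
$f_-$ is obtained in the same way.
\end{proof}

\section{Jost bases}

{\bf 4.1.}
Equip the exterior power $\bigwedge^n\cH$ with the scalar product
$\langle f_1\wedge\dots\wedge f_n,\,g_1\wedge\dots\wedge g_n\rangle
=\det\{\langle f_j,g_k\rangle\}$. For $U=(u_1,\dots,u_n)$ put
\[
\omega_a(U)=\chi_au_1\wedge\dots\wedge\chi_au_n .
\]
Empty products and determinants are equal to $1$.

\begin{definition}\label{jost}
Let $U^0_\pm$ be a basis of ${\sf N}^0_\pm$. A basis $U_\pm$ of ${\sf N}_\pm$ is
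a \emph{Jost basis} relative to $U_\pm^0$ if $n_\pm=n_\pm^0$ and
\begin{equation}\label{eq:jost}
\|\omega_a(U_\pm)-\omega_a(U^0_\pm)\|=o\big(\|\omega_a(U^0_\pm)\|\big),
\qquad a\to\pm\infty .
\end{equation}
If $U_+$ and $U_-$ are Jost bases, the \emph{normalized Wronskian} is
$\Delta(x,Z)={\sf W}(x)/{\sf W}_0(x)$.
\end{definition}

Note that $\omega_a(U^0_\pm)\neq0$, and that $\omega_a(UK)=\det K\,\omega_a(U)$
for a constant matrix $K$. Therefore a Jost basis is unique up to a matrix factor
of determinant $1$, and $\Delta$ depends on none of the four bases.

\medskip

{\bf 4.2.}
Let us construct Jost bases under assumptions \eqref{eq:B} and \eqref{eq:S1}.
Let $Z(t)$ be as in subs.~2.3. Fix $t_0$ and analytic bases $U_+$, $U_+^0$ near
$t_0$, and put $n=n_+^0$.

For $k\in\mathbb Z$, choose an isometry $E_k:\CC^n\to\cH$ with range
$\chi_k{\sf N}^0_+(t_0)$. Lemmas~\ref{obs} and \ref{ctrl} give operators
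$F_k=\chi_{k-1}F_k:\CC^n\to\cH$ such that $\|F_k\|\le C$ and
\[
\eta_kR_0(t_0)F_k\xi=\eta_ku\qquad\text{if }\ u\in{\sf N}^0_+(t_0),\quad
\chi_ku=E_k\xi .
\]
The operators $E_k$, $F_k$ do not depend on $t$. Introduce the $n\times n$
matrices
\[
\alpha_k(t)=E_k^*R(t)F_k,\qquad \beta_k(t)=E_{k+1}^*R(t)F_k,
\]
and define $\alpha_k^0$, $\beta_k^0$ in the same way by $R_0(t)$.

At $t=t_0$ we have $\alpha_k^0=I$. Also $|\beta_k^0\xi|=\|\chi_{k+1}u\|$ is
comparable with $\|\chi_ku\|=|\xi|$ by Lemma~\ref{obs}. Since $R_0(t)$ is norm
continuous, the matrices $\alpha_k^0$, $\beta_k^0$ and their inverses are bounded
uniformly in $k$ and in $t$ from a small closed disc $\mathbb D$ centred at
$t_0$.

Let $T=\sum_ms_m\langle\cdot,\phi_m\rangle\psi_m$ be the Schmidt expansion. For
$p=0,1$, the Cauchy--Schwarz inequality gives
\[
\sum_k\|\chi_{k+p}T\chi_{k-1}\|\le
\sum_ms_m\sum_k\|\chi_{k-1}\phi_m\|\,\|\chi_{k+p}\psi_m\|\le\|T\|_1 .
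\]
Applying this to $\eta_KT$ in place of $T$, we obtain the key estimate
\begin{equation}\label{eq:sum}
\sum_{k\ge K}\big(|\alpha_k-\alpha_k^0|+|\beta_k-\beta_k^0|\big)
\le C\|\eta_KT(t)\|_1 .
\end{equation}
By \eqref{eq:tail}, the right-hand side tends to zero uniformly on $\mathbb D$.
Hence $\alpha_k$, $\beta_k$ and their inverses are also uniformly bounded for
$t\in\mathbb D$ and $k\ge k_0$, if $k_0$ is large. Below $k\ge k_0$.

Consider the operators
\[
Y_k=\eta_kRF_k\alpha_k^{-1},\qquad Y_k^0=\eta_kR_0F_k(\alpha_k^0)^{-1}
\]
from $\CC^n$ to $\cH$. They satisfy
\begin{equation}\label{eq:Y}
E_k^*Y_k=E_k^*Y_k^0=I,\qquad \|Y_k^0\|\le C,\qquad
\lim_{k\to+\infty}\|Y_k-Y_k^0\|=0 .
\end{equation}
The range of $Y_k$ has dimension $n$ and lies in $\eta_k{\sf N}_+$. Thus
$n_+\ge n_+^0$, and likewise $n_-\ge n_-^0$. Since $n_++n_-=M=n_+^0+n_-^0$, both
are equalities.

It follows that $\eta_kU_+=Y_kX_k$ with an invertible matrix $X_k$. By
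\eqref{eq:Y}, $X_k=E_k^*\eta_kU_+$. Applying $E_{k+1}^*$, we get
\begin{equation}\label{eq:X}
\eta_kU_+=Y_kX_k,\qquad X_{k+1}=S_kX_k,\qquad S_k=\beta_k\alpha_k^{-1}.
\end{equation}
The same relations hold for $H_0$. The functions
$\delta_k(t)=\det X_k/\det X_k^0$ are analytic, and
$\delta_{k+1}/\delta_k=\det S_k/\det S_k^0$. By \eqref{eq:sum}, they converge
uniformly on $\mathbb D$ to a function without zeros. Divide the first column of
$U_+$ by this function (for $n=0$ nothing needs to be done). The new basis is
analytic inside $\mathbb D$, and for it
\begin{equation}\label{eq:delta}
\delta_k(t)\to1,\qquad \dot\delta_k(t)\to0 .
\end{equation}

We claim that it is a Jost basis. Let $k\le a<k+1$. By \eqref{eq:X},
\[
\frac{\|\omega_a(U_+)-\omega_a(U_+^0)\|}{\|\omega_a(U_+^0)\|}=
\frac{\|\delta_k\,\omega_a(Y_k)-\omega_a(Y_k^0)\|}{\|\omega_a(Y_k^0)\|}.
\]
The numerator on the right tends to zero by \eqref{eq:Y} and \eqref{eq:delta}.
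The denominator is bounded away from zero, because Lemma~\ref{obs} and
\eqref{eq:Y} give $C\|\chi_aY_k^0\xi\|\ge\|\chi_kY_k^0\xi\|\ge|\xi|$.

It remains to compute the boundary term. Take $b=k$ in \eqref{eq:bdry}, multiply
by $E_k^*$ on the left and by $X_k^{-1}$ on the right, and take the trace:
\[
\frac d{dt}\ln\det X_k=\tr\Theta_+(k)+\tr\big(E_k^*R\dot ZY_k\big).
\]
Subtracting the same equality for $H_0$, we get
\[
\vartheta_+(k)=\dot\delta_k/\delta_k-\tr\big(E_k^*T\dot ZY_k\big)
-\tr\big(E_k^*R_0\dot Z(Y_k-Y_k^0)\big).
\]
The three terms tend to zero by \eqref{eq:delta}, \eqref{eq:tail} and
\eqref{eq:Y}, respectively. We summarize what has been proved.

\begin{proposition}\label{exist}
Assume \eqref{eq:B} and \eqref{eq:S1}. Given analytic bases $U_\pm^0$ near $t_0$,
there are analytic Jost bases $U_\pm$ in a neighbourhood of $t_0$ for which
$\vartheta_\pm(\pm\infty)=0$.
\end{proposition}

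\medskip

{\bf 4.3.}
For the free operator, individual solutions can be normalized as well.

\begin{proposition}\label{indiv}
Let $d=1$, $H_0=i^{-N}\partial^N$, let \eqref{eq:S1} hold, and let $z$ be
regular. Then the equation $\ell u=zu$ has solutions $u_1,\dots,u_N$ satisfying
\eqref{eq:mean}. For any such solutions, those with $\pm\Re\zeta_j<0$ form a Jost
basis of ${\sf N}_\pm$ relative to the corresponding exponentials
$e^{\zeta_jx}$.
\end{proposition}

\begin{proof}
Let $\zeta_1,\dots,\zeta_n$ be the roots in the left half-plane. We use
subs.~4.2 at $t=t_0=z$ with $U_+^0=(e^{\zeta_1x},\dots,e^{\zeta_nx})$, taking for
$E_k$ the translates of $E_0$. Then $X_k^0=X\Lambda^k$, where
$\Lambda=\diag(e^{\zeta_1},\dots,e^{\zeta_n})$ and $X$ is a fixed invertible
matrix. By \eqref{eq:X} and \eqref{eq:sum}, the sequences $y_k=X^{-1}X_k\xi$,
$\xi\in\CC^n$, are exactly the solutions of
\[
y_{k+1}=(\Lambda+\varepsilon_k)y_k,\qquad
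\varepsilon_k=X^{-1}(S_k-S_k^0)X,\qquad \sum_{k\ge k_0}|\varepsilon_k|<\infty .
\]

Let $e_j$ be the $j$-th coordinate vector. By the discrete Levinson theorem
\cite{BL}, this system has a solution $y_k=e^{\zeta_jk}w_k$ with $w_k\to e_j$.
We recall the proof. Put $D=e^{-\zeta_j}\Lambda$, and let $\Pi$ be the spectral
projection of $D$ for the open unit disc. For large $K$, the equation
\[
w_k=e_j+e^{-\zeta_j}\sum_{K\le l<k}D^{k-1-l}\Pi\varepsilon_lw_l
-e^{-\zeta_j}\sum_{l\ge k}D^{k-1-l}(I-\Pi)\varepsilon_lw_l,\qquad k\ge K,
\]
has a bounded solution by the contraction principle. Both sums tend to zero by
dominated convergence.

Let $u_j=U_+\xi$, where $\xi$ corresponds to this solution. By \eqref{eq:X} and
\eqref{eq:Y},
\[
e^{-\zeta_jk}\eta_ku_j=Y_kXw_k=Y_k^0Xe_j+o(1)=\eta_ke^{\zeta_j(x-k)}+o(1)
\]
in $\cH$. This implies \eqref{eq:mean}.

Conversely, \eqref{eq:mean} shows that $u_j\in{\sf N}_+$ and
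$\chi_au_j=e^{\zeta_ja}\big(\chi_ae^{\zeta_j(x-a)}+o(1)\big)$ for $j\le n$. The
exterior product of the functions $\chi_ae^{\zeta_j(x-a)}$ has a nonzero norm
independent of $a$, so \eqref{eq:jost} follows by multilinearity. In particular,
$u_1,\dots,u_n$ are independent, and they form a basis because $n_+=n$.
\end{proof}

\begin{remark}\label{real}
Nothing is lost by considering maximal operators only. Assume \eqref{eq:B}, and
let a restriction $\widetilde H$ of $H$ have a resolvent $\widetilde R(z)$ such
that $\widetilde R(z)-R_0(z)$ is compact. Then $\widetilde H=H$.

Indeed, $E_k^*\widetilde R(z)F_k\to I$ as $k\to-\infty$. For large negative $k$,
the functions $\eta_k\widetilde R(z)F_k\xi$ therefore define an
$n_+^0$-dimensional space of solutions on which $\|\chi_0u\|\le C\|\chi_ku\|$. On
the finite-dimensional space ${\sf N}_-$ we have
$\|\chi_ku\|\le o(1)\|\chi_0u\|$. The two spaces intersect trivially, so
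$n_-\le M-n_+^0=n_-^0$. Likewise $n_+\le n_+^0$. As in Lemma~\ref{green},
${\sf N}_++{\sf N}_-$ contains all solutions. Hence this sum is direct, and $H-z$
is an injective extension of the surjective operator $\widetilde H-z$.
\end{remark}

\section{The trace and the determinant}

{\bf 5.1.}
Substituting the bases of Proposition~\ref{exist} into \eqref{eq:ident}, we
obtain our main result.

\begin{theorem}\label{MAIN}
Let $H_0$ and $H$ be operators as in subs.~2.1. Suppose that $H_0$ satisfies
\eqref{eq:B} and that \eqref{eq:S1} holds at one point. Then Jost bases exist for
every $z\notin\sigma(H_0)\cup\sigma(H)$. For every $x\in\R$, the normalized
Wronskian $\Delta(x,z)$ is analytic and nonzero on this set and satisfies
\eqref{eq:tr}. More generally, for every analytic family $Z(t)$ of regular
parameters,
\begin{equation}\label{eq:trZ}
\Tr\big(T(Z(t))\dot Z(t)\big)=-\frac d{dt}\ln\Delta(x,Z(t)).
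\end{equation}
\end{theorem}

In view of Proposition~\ref{indiv}, for the pair \eqref{eq:H} it takes the
following form.

\begin{theorem}\label{FREE}
Let the operators \eqref{eq:H} have locally integrable coefficients, and let
\eqref{eq:S1} hold at one point. Then for every
$z\notin\sigma(H_0)\cup\sigma(H)$ there are solutions satisfying
\eqref{eq:mean}. The function \eqref{eq:Dfree} does not depend on their choice,
is analytic in $z$ and satisfies \eqref{eq:tr}.
\end{theorem}

\medskip

{\bf 5.2.}
Integration of \eqref{eq:tr} gives \eqref{eq:det} when $z$ and $z_0$ can be
joined by a path of regular points. Such a path need not exist: for the pair
\eqref{eq:H} with odd $N$, even the numbers $n_\pm$ differ in the two
half-planes. We get around the spectrum by doubling $d$.

Let $z,z_0$ be regular. In $\cH\oplus\cH$ consider
$\widehat H=H\oplus H_0$, $\widehat H_0=H_0\oplus H_0$ and
\[
Z(t)=O(t)\begin{pmatrix}z_0&0\\0&z\end{pmatrix}O(t)^{-1},\qquad
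O(t)=\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix},\qquad t\in\CC,
\]
where the entries are multiples of the $d\times d$ identity matrix. This pair
satisfies the assumptions of Theorem~\ref{MAIN}. Since $\widehat H_0$ commutes
with $O(t)$, every $Z(t)$ is regular for $\widehat H_0$. Put
\[
P(t)=I-\widehat R(Z(0))\big(Z(t)-Z(0)\big),
\]
and define $P_0(t)$ in the same way by $\widehat R_0$. The operator $P(t)$ is
invertible if and only if $Z(t)$ is regular for $\widehat H$, and then
$P^{-1}\dot P=-\widehat R(Z(t))\dot Z$. The operator $P_0(t)$ is always
invertible, and $P-P_0\in\Sone$.

Thus $F(t)=\Det\big(P(t)P_0(t)^{-1}\big)$ is an entire function with $F(0)=1$.
The complement of its zeros is connected, consists of those $t$ for which $Z(t)$
is regular, and contains $\pi/2$ because $Z(\pi/2)=\diag(z,z_0)$. On this set,
by \eqref{eq:trZ},
\[
\dot F/F=\Tr\big(P^{-1}\dot P-P_0^{-1}\dot P_0\big)
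=-\Tr\big(\widehat T(Z(t))\dot Z\big)=\frac d{dt}\ln\widehat\Delta(x,Z(t)).
\]
Hence $F(\pi/2)=\widehat\Delta(x,Z(\pi/2))/\widehat\Delta(x,Z(0))$.

At $t=\pi/2$ the operators $P$, $P_0$ are block diagonal with equal second
blocks. So $F(\pi/2)$ is the left-hand side of \eqref{eq:det}. At $t=0$ and
$t=\pi/2$ the differential equations decouple. The direct sum of a Jost basis in
the first component and the unperturbed basis in the second is a Jost basis,
since norms of multivectors from orthogonal subspaces multiply under the
exterior product. Consequently $\widehat\Delta(x,Z(0))=\Delta(x,z_0)$ and
$\widehat\Delta(x,Z(\pi/2))=\Delta(x,z)$. This proves the next theorem.

\begin{theorem}\label{DET}
Under the assumptions of Theorem~\ref{MAIN}, identity \eqref{eq:det} holds for
all $x\in\R$ and all $z,z_0\notin\sigma(H_0)\cup\sigma(H)$. In particular,
$\Delta(x,\cdot)$ has an analytic extension to $\CC\setminus\sigma(H_0)$ which
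vanishes exactly at the points of $\sigma(H)$.
\end{theorem}

If $H=H_0+V$ with $VR_0(z)\in\Sone$, the left-hand side of \eqref{eq:det} equals
$D(z)/D(z_0)$, where $D(z)=\Det(I+VR_0(z))$; see \cite[subs.~6.2]{OY}. Then $D$
and $\Delta$ differ by one factor, common to all components of the set of regular
points. In the setting of \cite[Theorem~6.4]{OY} this factor is $1$; we do not
compute it in general.

\medskip

{\bf 5.3.}
Condition \eqref{eq:B} cannot simply be omitted from Theorem~\ref{MAIN}. For
$H_0=-\partial^2+x^2$ and $H=H_0+I$, inclusion \eqref{eq:S1} holds. However, the
solutions decaying at $+\infty$ behave as $x^{(z-1)/2}e^{-x^2/2}$ and
$x^{(z-2)/2}e^{-x^2/2}$, so there is no Jost basis. We now show that the trace
formula survives if solutions are compared with those at a reference point.

Let $H_0$, $H$ be any operators as in subs.~2.1 satisfying \eqref{eq:S1}, and fix
a regular point $z_0$ together with bases at $z_0$. Let $\Omega$ be the disc
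\[
|z-z_0|\max\{\|R(z_0)\|,\|R_0(z_0)\|\}<1 .
\]
If both operators are self-adjoint and $\Im z_0\ne0$, one may take for $\Omega$
the whole half-plane containing $z_0$. In either case, for $z\in\Omega$ the
parameters $z$ and $Z_b=z_0+(z-z_0)\eta_b$ are regular. The resolvents are bounded
uniformly in $b$ and locally uniformly in $z$. Put
\[
\Gamma_\pm(b,z)={\bf G}_\pm(b,z_0){\bf U}_\pm(b,z),\qquad
\gamma_\pm(b,z)=\det\Gamma_\pm(b,z)/\det\Gamma^0_\pm(b,z).
\]
Thus $\det\Gamma_+$ is the Wronskian of $U_-(\cdot,z_0)$ and $U_+(\cdot,z)$ at
$b$, divided by ${\sf W}(b,z_0)$.

Take analytic bases on a disc in $\Omega$. For the family $Z_b$, analytic bases
are given by the Cauchy data ${\bf U}_-(b,z_0)$ and ${\bf U}_+(b,z)$ at $b$. By
Lemma~\ref{green}, $\Gamma_+$ is invertible, and the boundary term of this family
at $b$ is $\Gamma_+^{-1}\dot\Gamma_+$. The range of the operator
$K_b=\eta_b(R(z)-R(Z_b))\eta_b$ lies in $\eta_b{\sf N}_+(z)$. Comparing
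\eqref{eq:bdry} for the families $z$ and $Z_b$, we see that
\[
K_b\eta_bU_+=\eta_bU_+\big(\Gamma_+^{-1}\dot\Gamma_+-\Theta_+(b)\big).
\]
Hence $\Tr K_b=\tr(\Gamma_+^{-1}\dot\Gamma_+)-\tr\Theta_+(b)$. Subtracting the
same equality for $H_0$, we get
\[
\frac d{dz}\ln\gamma_+(b,z)=\vartheta_+(b)
+\Tr\big(\eta_b(T(z)-T(Z_b))\eta_b\big).
\]
By \eqref{eq:TT}, $\|\eta_bT(Z_b)\|_1\le C\|\eta_bT(z_0)\|_1$. So by
\eqref{eq:tail} the right-hand side tends to $\vartheta_+(+\infty)$ locally
uniformly as $b\to+\infty$.

It follows that $\gamma_+(b,z)$ has a finite nonzero limit either at all points
of the disc or at none. This property does not depend on the bases. It holds at
$z_0$, where $\gamma_+$ is independent of $b$, and hence throughout $\Omega$. The
limit is analytic, with logarithmic derivative $\vartheta_+(+\infty)$. Together
with Proposition~\ref{ident}, this gives the following result.

\begin{theorem}\label{ALL}
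Let $H_0$ and $H$ be arbitrary operators as in subs.~2.1 satisfying
\eqref{eq:S1}. For $z\in\Omega$, the limits
$\gamma_\pm(z)=\lim_{b\to\pm\infty}\gamma_\pm(b,z)$ exist and are nonzero. The
function
\[
\Delta_{z_0}(x,z)=\frac{{\sf W}(x,z)}{{\sf W}_0(x,z)\gamma_+(z)\gamma_-(z)}
\]
does not depend on the bases chosen at $z$, is analytic in $\Omega$, and
satisfies \eqref{eq:tr}.
\end{theorem}

\section{Trace class conditions}

{\bf 6.1.}
We first check that integrable perturbations are admissible on every background
of Theorem~\ref{MAIN}.

\begin{proposition}\label{L1}
Let ${\bf A}_0$ and ${\bf A}$ both satisfy \eqref{eq:B}, and let
${\bf A}-{\bf A}_0\in L^1(\R)$. Then \eqref{eq:S1} holds at every regular point.
\end{proposition}

\begin{proof}
Define $\Psi(s):\CC^M\to\cH$ by
\[
\Psi(s)=\eta_sU^0_+{\bf G}^0_+(s)-(1-\eta_s)U^0_-{\bf G}^0_-(s).
\]
Lemma~\ref{ctrl} gives $\|\Psi(s)\|\le C$. By Lemma~\ref{obs}, also
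$|{\bf U}^0_\pm(x){\bf G}^0_\pm(s)|\le C$ for $\pm(x-s)\ge0$. Let $\varphi=Rf$.
Estimate \eqref{eq:loc} for $H$ shows that
$|\boldsymbol\varphi(s)|\le C\|f\|$, so
${\bf h}=({\bf A}-{\bf A}_0)\boldsymbol\varphi$ is integrable. The function
\[
\boldsymbol\psi(x)=\int_{-\infty}^x{\bf U}^0_+(x){\bf G}^0_+(s){\bf h}(s)ds
-\int_x^\infty{\bf U}^0_-(x){\bf G}^0_-(s){\bf h}(s)ds
\]
solves $\boldsymbol\psi'={\bf L}_0\boldsymbol\psi+{\bf h}$, and
${\bf C}\boldsymbol\psi=\int\Psi(s){\bf h}(s)ds\in\cH$. Since
$\boldsymbol\varphi'={\bf L}_0\boldsymbol\varphi+{\bf h}+{\bf B}f$, we have
$\varphi-{\bf C}\boldsymbol\psi=R_0f$. Thus
\[
Tf=\int_\R\Psi(s)\big({\bf A}(s)-{\bf A}_0(s)\big)\boldsymbol\varphi(s)ds .
\]
This represents $T$ as an integral of operators of rank at most $M$ with
integrable norms.
\end{proof}

\medskip

{\bf 6.2.}
We return to the pair \eqref{eq:H} and suppose that $N\ge2$ and
\begin{equation}\label{eq:unif}
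\sup_{x\in\R}\int_x^{x+1}|v_j(y)|^2dy<\infty,\qquad j=1,\dots,N .
\end{equation}
Estimate \eqref{eq:loc} applies to $H$ and shows that its domain is the Sobolev
space $\HH^N(\R)$. The operator $V$ has $H_0$-bound zero, so regular points
exist.

Put $q_m=\lfloor m/2\rfloor$ and $r_m=\lceil m/2\rceil$. Starting from the top
order, we can write $V$ uniquely as
\begin{equation}\label{eq:nf}
V=\sum_{m=0}^{N-1}\partial^{r_m}a_m\partial^{q_m}.
\end{equation}
The distribution $a_m$ is a linear combination, with constant coefficients, of
the derivatives $v_{j+1}^{(j-m)}$, $m\le j\le N-1$. For a distribution $a$ and
$\cI_k=(k-1,k+1)$, let
\[
\|a\|_{s,k}=\sup\big\{|a(h)|:\ h\in C_0^\infty(\cI_k),\ \|h\|_{\HH^s}\le1\big\}.
\]
We write $a\in\cX_s$ if $\sum_{k\in\mathbb Z}\|a\|_{s,k}<\infty$. Clearly
$a\in\cX_s$ implies $a,a'\in\cX_{s+1}$.

\begin{theorem}\label{CRIT}
Let $N\ge2$, and assume \eqref{eq:unif}. Then \eqref{eq:S1} holds if and only if
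\begin{equation}\label{eq:crit}
a_m\in\cX_{N-\lceil m/2\rceil},\qquad m=0,\dots,N-1 .
\end{equation}
\end{theorem}

\begin{proof}
We have $T=-R_0VR_0\cdot(H_0-z)R$, and $(H_0-z)R$ is boundedly invertible. So
\eqref{eq:S1} means that the bilinear form $V[f,g]=\int(Vf)g\,dx$ is
\emph{nuclear} on $\HH^N$: it equals $\sum_p\lambda_p(f)\kappa_p(g)$ for some
functionals with $\sum_p\|\lambda_p\|\,\|\kappa_p\|<\infty$. It is enough to
consider $f,g\in C_0^\infty(\R)$. Let $\phi_k\in C_0^\infty(\cI_k)$ be translates
of one function with $\sum\phi_k=1$. Let $\psi_k\in C_0^\infty(k-2,k+2)$ be
translates of one function with $\psi_k=1$ on $\cI_k$.

\emph{Sufficiency.} We show that each term of \eqref{eq:nf} satisfying
\eqref{eq:crit} is nuclear. Drop the index $m$ and put $s=N-r$. By the Poincar\'e
inequality and the Riesz theorem, $a(h)=\int_{\cI_k}w_kh^{(s)}dx$ for
$h\in C_0^\infty(\cI_k)$, where $\|w_k\|_{L^2}\le C\|a\|_{s,k}$. By the Leibniz
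rule, $a(\phi_kf^{(q)}g^{(r)})$ is a sum of a fixed number of forms
\begin{equation}\label{eq:form}
\int_{\cI_k}wf^{(\mu)}g^{(\nu)}dx,\qquad \|w\|_{L^2}\le C\|a\|_{s,k},
\end{equation}
with $\mu,\nu\le N$ and $\mu+\nu\le N+q\le2N-2$.

If $\mu,\nu<N$, the point values of $f^{(\mu)}$ and $g^{(\nu)}$ are uniformly
bounded functionals on $\HH^N$. Then the nuclear norm of \eqref{eq:form} is at
most $C\|w\|_{L^1(\cI_k)}$. Otherwise, say, $\nu=N$ and $\mu\le N-2$. Expand
$\psi_kf^{(\mu)}=\sum_p\lambda_p(f)e^{ipx}$ in a Fourier series on
$(k-\pi,k+\pi)$. Then $\|\lambda_p\|\le C(1+p^2)^{-1}$, and the functionals
$g\mapsto\int_{\cI_k}we^{ipx}g^{(N)}dx$ have norms at most $\|w\|_{L^2}$. In both
cases the nuclear norm is at most $C\|a\|_{s,k}$, and we can sum over $k$.

\emph{Necessity.} For a form or a functional on $\HH^N$, let $\|\cdot\|_{(k)}$ be
the norm of its restriction to $C_0^\infty(k-2,k+2)$. Every functional satisfies
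$\sum_k\|\lambda\|_{(k)}^2\le C\|\lambda\|^2$. Hence
$\sum_k\|Q\|_{(k)}<\infty$ for every nuclear form $Q$.

Put $\pi_{k,j}(x)=\psi_k(x)(x-k)^j/j!$. On $\cI_k$, the function $V\pi_{k,j}$
equals $v_{j+1}$ plus a combination of $v_1,\dots,v_j$ whose coefficients are
fixed polynomials in $x-k$. Testing it against $h\in C_0^\infty(\cI_k)$, we find
successively that $v_1,\dots,v_N\in\cX_N$. Therefore all $a_m$ belong to
$\cX_{2N}$.

Suppose that \eqref{eq:crit} is known for the indices below $m$. By the first
part of the proof, the form
\[
Q[f,g]=\sum_{l\ge m}(-1)^{r_l}a_l\big(f^{(q_l)}g^{(r_l)}\big)
\]
is nuclear. Let $h\in C_0^\infty(\cI_k)$ and $r=r_m$. If $m$ is even, then
$q_m=r$ and $r_l>r$ for $l>m$; we take $f=h$, $g=\pi_{k,r}$. If $m$ is odd, then
$q_l>q_m$ for $l>m$; we take $f=\pi_{k,q_m}$, $g=h$. In both cases only the term
$l=m$ remains, and
\[
|a_m(h^{(r)})|\le C\|Q\|_{(k)}\|h\|_{\HH^N}.
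\]

Fix $\theta_0,\dots,\theta_{r-1}\in C_0^\infty(-1,1)$ biorthogonal to
$1,x,\dots,x^{r-1}$. Removing the first $r$ moments and integrating $r$ times,
we write any $g\in C_0^\infty(\cI_k)$ as
\[
g=h^{(r)}+\sum_{j<r}c_j\theta_j(\cdot-k),\qquad h\in C_0^\infty(\cI_k),\qquad
\|h\|_{\HH^N}+\sum_{j<r}|c_j|\le C\|g\|_{\HH^{N-r}} .
\]
Thus $\|a_m\|_{N-r,k}\le C\big(\|Q\|_{(k)}+\|a_m\|_{2N,k}\big)$, and the
right-hand side is summable.
\end{proof}

For $N=2$, condition \eqref{eq:crit} reads $v_1\in\cX_2$, $v_2\in\cX_1$. If $V$
is multiplication by $v_1$, it reads $v_1\in\cX_N$. For the potential
\eqref{eq:ex}, the norm $\|v_1\|_{N,k}$ has exact order $|k|^{-\rho-N(\tau-1)}$
as $|k|\to\infty$. The upper bound follows from $N$ integrations by parts, and
the lower bound from the test function $\phi_k(x)\sin|x|^\tau$. This justifies
the assertion made at the end of subs.~1.2.

\begin{thebibliography}{99}

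\bibitem{AGJ} J. Alexander, R. Gardner and C. Jones, A topological invariant
arising in the stability analysis of travelling waves, J. Reine Angew. Math.
{\bf 410} (1990), 167--212.

\bibitem{BL} Z. Benzaid and D. A. Lutz, Asymptotic representation of solutions
of perturbed systems of linear difference equations, Stud. Appl. Math.
{\bf 77} (1987), 195--221.

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, Estimates of singular numbers of
integral operators, Russian Math. Surveys {\bf 32} (1977), no.~1, 15--89.

\bibitem{BF} V. S. Buslaev and L. D. Faddeev, Formulas for traces for a singular
Sturm--Liouville differential operator, Soviet Math. Dokl. {\bf 1} (1960),
451--454.

\bibitem{DV} P. Dewilde and A.-J. van der Veen, \emph{Time-Varying Systems and
Computations}, Kluwer, 1998.

\bibitem{GLM} F. Gesztesy, Yu. Latushkin and K. A. Makarov, Evans functions, Jost
functions, and Fredholm determinants, Arch. Ration. Mech. Anal. {\bf 186} (2007),
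361--421; arXiv:math/0511372.

\bibitem{HLV} L. Hartmann, M. Lesch and B. Vertman, Zeta-determinants of
Sturm--Liouville operators with quadratic potentials at infinity,
arXiv:1607.07240.

\bibitem{JP} R. Jost and A. Pais, On the scattering of a particle by a static
potential, Phys. Rev. {\bf 82} (1951), 840--851.

\bibitem{KM} I. Karambal and S. J. A. Malham, Evans function and Fredholm
determinants, arXiv:1107.0213.

\bibitem{MN} M. M. Malamud and H. Neidhardt, Perturbation determinants and trace
formulas for singular perturbations, arXiv:1212.6887.

\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, The Schr\"odinger operator on the
energy space: boundedness and compactness criteria, Acta Math. {\bf 188} (2002),
263--302.

\bibitem{OY} J. \"Ostensson and D. R. Yafaev, A trace formula for differential
operators of arbitrary order, arXiv:1104.5439.

\bibitem{Ze} A. Zettl, Formally self-adjoint quasi-differential operators, Rocky
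Mountain J. Math. {\bf 5} (1975), 453--474.

\end{thebibliography}

\end{document}
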